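# Sharp $L^p$ estimates for the gradients of geodesic length functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu proved that $\|\nabla\ell_\alpha\|_p\asymp\ell_\alpha^{1/p}$ when $\alpha$ is a systole or a simple geodesic of bounded length. We prove a two-sided estimate for every simple closed geodesic and every $p\in[1,\infty]$. Both sides are optimal, up to universal factors, on each individual closed hyperbolic surface. For systoles we find the exact asymptotic constants. As an application, we determine the order of the maximal ratio of the Teichmüller norm to the Thurston norm at every point of moduli space.

## 1. Introduction

Let $X=\Gamma\backslash\mathbb H$ be a closed oriented hyperbolic surface of genus $g$, and put $\varepsilon=\min\{1,\ell_{\rm sys}(X)\}$. The Weil–Petersson gradient $\nabla\ell_\alpha$ of the length of a simple closed geodesic $\alpha$ is a harmonic Beltrami differential. We write $\|\cdot\|_p$ for the $L^p$ norm with respect to hyperbolic area, and $p'$ for the conjugate exponent.

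The constants $C$, and those implicit in $\lesssim$ and $\asymp$, are **universal**: they do not depend on $g$, $X$, $\alpha$ or $p$.

### Previous results

Wu [Wu, Theorem 1.1] proved that $\|\nabla\ell_\alpha\|_p\asymp\ell_\alpha^{1/p}$ if $\alpha$ is a systole. He proved the same for $\ell_\alpha\le L_0$, with constants depending on $L_0$. The best results I know for arbitrary simple geodesics concern three exponents.

* **$p=2$.** Riera's formula [R] gives $\|\nabla\ell_\alpha\|_2^2\ge\frac2\pi\ell_\alpha$. Bridgeman and Bromberg [BB], making a bound of Wolpert [Wo] effective, proved $\|\nabla\ell_\alpha\|_2^2\le\frac2\pi(\ell_\alpha+\frac13\ell_\alpha^2e^{\ell_\alpha/2})$. They also showed that $\sqrt{\ell_{\rm sys}}$ is $\frac12$-Lipschitz. Bonsante, Seppi and Tamburelli [BST] proved $\|\nabla\ell_\alpha\|_2\gtrsim\ell_\alpha/g$.
* **$p=\infty$.** The size of an infinitesimal earthquake is comparable to the largest transverse measure of a unit arc; see [MŠ, D].
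* **$p=1$.** By duality, the problem is to compare the Teichmüller and Thurston norms. The comparisons of Huang, Ohshika, Pan and Papadopoulos [HOPP] give $\|v\|_T\le C_g\,\ell_{\rm sys}^{-1}\|v\|_{\rm Th}$.

### New results

For $x\in\alpha$, let $n_\alpha(x)\ge1$ be the number of lifts of $\alpha$ at distance at most $1$ from a lift of $x$. Put
$$M_p(\alpha)=\Big(\int_\alpha n_\alpha^{\,p-1}\,ds\Big)^{1/p},\qquad M_\infty(\alpha)=\max n_\alpha .$$
For a systole, $n_\alpha\equiv1$. For $\ell_\alpha\le L_0$, the collar lemma bounds $n_\alpha$ in terms of $L_0$. So in Wu's two cases $M_p(\alpha)$ has the order of $\ell_\alpha^{1/p}$.

Let $|B(y,r)|$ be the area of a metric ball in $X$. For $T\in[1,\infty]$ define
$$G_T(X)=\sup_{y\in X}\int_0^T e^{-t}\,\frac{|B(y,t+1)|}{|B(y,1)|}\,dt .$$
We show in Section 2 that
$$\min\Big\{T,\ 1+\max_y\operatorname{inj}(y)+\log\frac1\varepsilon\Big\}\ \lesssim\ G_T(X)\ \lesssim\ \min\Big\{T,\ \log\frac g\varepsilon\Big\}.\tag{1}$$

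**Theorem A.** *For every $X$, every $p\in[1,\infty]$ and every simple closed geodesic $\alpha$,*
$$\frac{M_p(\alpha)}{G_{p'}(X)}\ \lesssim\ \|\nabla\ell_\alpha\|_p\ \lesssim\ M_p(\alpha).$$
*Both bounds are optimal for each $X$ and each $p$:*
$$\inf_\alpha\frac{\|\nabla\ell_\alpha\|_p}{M_p(\alpha)}\asymp\frac1{G_{p'}(X)},\qquad \sup_\alpha\frac{\|\nabla\ell_\alpha\|_p}{M_p(\alpha)}\asymp1 .$$

In particular,
$$(1-1/p)\,M_p(\alpha)\lesssim\|\nabla\ell_\alpha\|_p\lesssim M_p(\alpha).$$
For each $p>1$ this determines the order of the norm, with no hypothesis on the surface or on the length. At $p=1$ there is no uniform lower bound, even on thick surfaces. The surfaces of Buser and Sarnak [BS] have $\ell_{\rm sys}\asymp\log g$, and on them $\inf_\alpha\|\nabla\ell_\alpha\|_1/\ell_\alpha\asymp1/\log g$.

Next we sharpen Wu's estimate for systoles. Put
$$c_p=\frac2\pi\Big(\int_0^\pi\sin^{2p-2}\theta\,d\theta\Big)^{1/p},\qquad c_\infty=\frac2\pi .$$

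**Theorem B.** *Let $p\in[1,\infty]$. If $\alpha$ has length $\ell$ and an embedded collar of half-width $W\ge\frac12$, then*
$$\big|\,\ell^{-1/p}\|\nabla\ell_\alpha\|_p-c_p\big|\lesssim e^{-(2-1/p)W}.$$
*If $\alpha$ is a systole, this error is $\lesssim\min\{\ell,e^{-\ell/4}\}^{2-1/p}$, and*
$$0.58\,\ell^{1/p}\le\|\nabla\ell_\alpha\|_p\le2\,\ell^{1/p}.$$

As constants valid for all $p$, the $2$ is optimal because $c_1=2$, and $0.58$ cannot be replaced by $0.61$ because $c_{10}=0.603\ldots$

**Corollary C.**

1. *At every $X$, we have $\max_{v\ne0}\|v\|_T/\|v\|_{\rm Th}\asymp G_\infty(X)$. In particular, $\|v\|_T\lesssim\log(g/\varepsilon)\,\|v\|_{\rm Th}$.*
2. *Every simple closed geodesic of length $\ell$ satisfies*
$$\|\nabla\ell_\alpha\|_p\lesssim\min\{\ell,p'\}^{1/p}\,e^{\ell/(2p')}.$$
*For $p>1$ this is attained, up to a factor depending only on $p$, for every $g$ and $\ell$. In particular, the optimal bound for $p=2$ is $\|\nabla\ell_\alpha\|_2^2\lesssim\sinh(\ell/2)$.*
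3. *Every measured lamination satisfies $\|\nabla\ell_\lambda\|_2\ge\ell_\lambda/\sqrt{4\pi(g-1)}$, and the order $g^{-1/2}$ is optimal.*
4. *The function $\sqrt{\ell_{\rm sys}}$ is $0.452$-Lipschitz for the Weil–Petersson metric.*

Some special cases of the theorems are not new. Theorem A for $p=\infty$ is essentially the earthquake estimate above, and for $p=2$ it can also be derived from Riera's formula. The limits in Theorem B for $p=2$, or for $\ell\to0$, follow from [Wo, BB]. The new content is Theorem A for the other exponents, including the optimal factor $G_{p'}(X)$, the rest of Theorem B, and the improved bounds of Corollary C.

The proofs compare $\nabla\ell_\alpha$ with a positive scalar potential. It is built from the eigenfunction $1-\theta\cot\theta$ used in [Wo, Wu]. Its use here is motivated by the distance between the mean surface and the convex core boundary in co-Minkowski geometry [BF, D], though none of that theory is needed.

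## 2. Preliminaries

**Thurston's theorem** [T, Theorem 5.1]. The map $\lambda\mapsto d\log\ell_\lambda$ embeds the space of projective measured laminations in the cotangent space at $X$ as the boundary of a convex body with $0$ in its interior. Simple closed curves are dense among projective laminations. Hence:

> **(T)** The vectors $t\nabla\ell_\alpha$, with $t>0$ and $\alpha$ simple closed, are dense in the space of harmonic Beltrami differentials on $X$.

**Collars** [B, §4.1]. A simple closed geodesic of length $b$ has an embedded collar of half-width
$$W_b=\log\coth(b/4)\ge\log(4/b),\qquad \tanh W_b=\operatorname{sech}(b/2).$$
In Fermi coordinates $(s,t)$, with $s$ arclength along the core, the area form is $\cosh t\,ds\,dt$. The collars with $b\le2\operatorname{arsinh}1$ are called thin. They are disjoint, the injectivity radius equals $b/2$ on their cores, and it exceeds $\operatorname{arsinh}1$ outside them.

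**Areas of balls.** Write
$$V(y)=|B(y,1)|,\qquad a_y(t)=e^{-t}\,|B(y,t+1)|/V(y).$$
By Bishop–Gromov comparison, $|B(y,r)|/(\cosh r-1)$ is nonincreasing. Hence
$$e^{-t}\le a_y(t)\lesssim1,\qquad a_y(t')\lesssim a_y(t)\ \ (t'\ge t),\qquad V(x)\lesssim e^{d(x,y)}V(y).\tag{2}$$
We also have
$$V(y)\gtrsim\min\{1,\operatorname{inj}(y)\}.\tag{3}$$
This is clear outside the thin collars. If $y$ has coordinate $t_0\ge0$ in a thin collar, then $\operatorname{inj}(y)\lesssim b\cosh t_0\lesssim1$. The annulus $t_0-\frac12\le t\le t_0$ has bounded diameter and area $\asymp b\cosh t_0$. So (3) follows from (2).

*Proof of (1).* By (2) and (3), $a_y(t)\lesssim\min\{1,e^{-t}g/\varepsilon\}$, which gives the upper bound. For the lower bound, note that $a_y(t)\gtrsim1$ when $t\le\max\{1,\operatorname{inj}(y)\}$. If $\varepsilon<1$ and $y$ lies on a systole, then $V(y)\le2\varepsilon\sinh1$, while $|B(y,t+1)|\ge2\varepsilon\sinh t$ for $t\le W_\varepsilon$. So $a_y\gtrsim1$ on $[0,W_\varepsilon]$. ∎

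Since $1\lesssim G_{p'}\lesssim p'$ and $T^{1/T}\le2$ for $T\ge1$, we get
$$G_{p'}(X)^{1/p}\asymp G_{p'}(X).\tag{4}$$

**Lemma 1.** *For a lift $\tilde x$ of $x\in X$, the projection $B_{\mathbb H}(\tilde x,2)\to X$ has multiplicity $\lesssim1/V(x)$. For every harmonic Beltrami differential $\mu$ and $1\le p<\infty$,*
$$|\mu(x)|^p\le C^p\int_{B(x,1)}\frac{|\mu(y)|^p}{V(y)}\,dy .$$

*Proof.* Suppose a point has $k$ lifts in $B_{\mathbb H}(\tilde x,2)$. By path lifting, every point of $B(x,1)$ has at least $k$ lifts in $B_{\mathbb H}(\tilde x,5)$. Hence $kV(x)\lesssim1$.

The mean value inequality for holomorphic functions now gives
$$|\mu(x)|\lesssim\int_{B_{\mathbb H}(\tilde x,1)}|\mu|\lesssim \frac1{V(x)}\int_{B(x,1)}|\mu|.$$
Apply Jensen's inequality and (2). ∎

**Lemma 2.** *A systole of length $\ell$ has an embedded collar of half-width $W$ with $W\ge\max\{W_\ell,\ell/4\}$ and $\tanh W\ge\frac23$. In particular, $W>\frac12$ and $n_\alpha\equiv1$.*

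*Proof.* Let $2W$ be the least distance between distinct lifts, so that $W\ge W_\ell$. Suppose it is realized by $P\in\gamma$ and $P'\in\gamma'$. Choose $E\in\Gamma$ with $E\gamma=\gamma'$ and $x=d(E^{-1}P',P)\le\ell/2$.

Then $E$ is a translation by $x$ along $\gamma$, followed either by the translation by $2W$ along $PP'$ or by the half-turn about the midpoint of $PP'$. In these two cases $\frac12|\operatorname{tr}E|$ equals $\cosh W\cosh\frac x2$ and $\sinh W\sinh\frac x2$ respectively. Since $E$ has translation length at least $\ell$,
$$\cosh W\ge\frac{\cosh(\ell/2)}{\cosh(\ell/4)}\ge\cosh(\ell/4).$$
Put $k=\cosh(\ell/2)$. If $k\ge\frac32$, then $\cosh^2W\ge 2k^2/(k+1)\ge\frac95$, which means $\tanh W\ge\frac23$. If $k\le\frac32$, then $\tanh W\ge\tanh W_\ell=1/k\ge\frac23$. ∎

## 3. The potential

Fix a simple closed geodesic $\alpha$ of length $\ell$, and write $\mu_\alpha=\nabla\ell_\alpha$. Gardiner's formula (see [Wu, §2]) says that $\mu_\alpha=\sum_\gamma\mu_\gamma$, summed over the lifts of $\alpha$. In coordinates where $\gamma=i\mathbb R_+$,
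$$\mu_\gamma=\frac2\pi\frac{(\operatorname{Im}z)^2}{\bar z^2}\frac{d\bar z}{dz}.$$
For a Beltrami differential $\mu$ and a unit tangent vector $v$, put $Q_\mu(v)=\operatorname{Re}(\mu\,\bar v/v)$. Then $|Q_\mu|\le|\mu|$. With $d=d(\cdot,\gamma)$,
$$|\mu_\gamma|=h(d):=\tfrac2\pi\operatorname{sech}^2d,\qquad Q_{\mu_\gamma}(v)=h(d)\cos2\phi ,$$
where $\phi$ is the angle between $v$ and the level curve of $d$.

Define $\theta\in(0,\frac\pi2]$ by $\cot\theta=\sinh d$, so that $\sin\theta=\operatorname{sech}d$. Set
$$U(d)=\tfrac2\pi(1-\theta\cot\theta).$$
The inequalities $\theta^2/3\le1-\theta\cot\theta\le\sin^2\theta$ give $h/3\le U\le h$. Differentiation gives $U'=\frac2\pi(\tanh d-\theta\cosh d)$, and therefore
$$U(0)=\tfrac2\pi,\qquad U'(0)=-1,\qquad U-U'\tanh d=h,\qquad U-U''=-h.\tag{5}$$

Define $\Gamma$-invariant functions
$$u=u_\alpha=\sum_\gamma U(d(\cdot,\gamma)),\qquad H=\sum_\gamma h(d(\cdot,\gamma)).$$
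There are $O_{X,\alpha}(e^R)$ lifts within distance $R$ of a point, and $U,U',U''$ are $O(e^{-2d})$. So these series converge locally uniformly, as do the first two derivatives of the series for $u$ on either side of each lift. We have
$$|\mu_\alpha|\le H\le3u,\qquad \int_XH=\ell\int_{\mathbb R}h(t)\cosh t\,dt=2\ell .\tag{6}$$

Off $\gamma$, the Hessian of $U(d)$ has eigenvalue $U'\tanh d$ along the level curves and eigenvalue $U''$ normal to them. So (5) says that
$$U(d)-\operatorname{Hess}(U(d))(v,v)=Q_{\mu_\gamma}(v).$$
Across $\gamma$, the normal derivative of $U(d)$ jumps by $-2$. Taking traces and summing, we obtain the distributional equation
$$(2-\Delta)u=2\delta_\alpha,\tag{7}$$
where $\delta_\alpha$ is arclength measure on $\alpha$. Similarly, for any unit-speed geodesic $c$, the function $f=u\circ c$ satisfies
$$f-f''=Q_{\mu_\alpha}(\dot c)+\sum_j2\sin\phi_j\;\delta_{t_j}.\tag{8}$$
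Here $t_j$ and $\phi_j\in(0,\pi)$ are the times and angles of the transverse crossings of $\alpha$. Equation (8) also holds when $c$ is itself a lift, because $U(0)=h(0)$. The sum is then empty, since $\alpha$ is simple.

Put $I_p(W)=\int_{-W}^W\operatorname{sech}^{2p-1}t\,dt$. Then $c_p=\frac2\pi I_p(\infty)^{1/p}$.

**Lemma 3.** *Let $m=\|\mu_\alpha\|_2^2/\ell$. Then*
$$\max_\alpha|\mu_\alpha|\ \ge\ m=\frac1\ell\int_\alpha u\,ds\ \ge\ \frac2\pi .$$
*If $\alpha$ has an embedded collar of half-width $W$, then $\|\mu_\alpha\|_p^p\ge m^p\,\ell\, I_p(W)$ for $p<\infty$.*

*Proof.* On the annular cover associated with $\alpha$, use the coordinate $\zeta=\log z$. There
$$\mu_\alpha=\overline{\varphi(\zeta)}\,\operatorname{sech}^2t\;d\bar\zeta/d\zeta,$$
with $\varphi$ holomorphic and $\ell$-periodic. The mean $m_0$ of $\varphi$ on the circle $t=\text{const}$ does not depend on $t$. Unfolding one factor of $|\mu_\alpha|^2$ gives
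$$\|\mu_\alpha\|_2^2=\tfrac2\pi\, m_0\,\ell\, I_2(\infty)=m_0\ell .$$
So $m_0=m$.

On $\alpha$ we have $Q_{\mu_\alpha}(\dot\alpha)=\operatorname{Re}\varphi$. Integrating (8) around $\alpha$ gives $m\ell=\int_\alpha u\ge U(0)\ell$. The last assertion is Jensen's inequality on each circle of the collar. ∎

**Lemma 4.** *For $1\le p\le\infty$, we have $\|u_\alpha\|_p\asymp M_p(\alpha)$.*

*Proof.* Let $N_r(z)$ count the lifts at distance at most $r$ from $z$. Clearly $N_2\lesssim u$.

For each lift, integrate $e^{-2d(z,\cdot)}$ over the disc of radius $\frac12$ about its nearest point to $z$. Summing over the lifts gives
$$u(z)\lesssim\int_{\mathbb H}e^{-2d(z,w)}N_{1/2}(w)\,dw .$$
The kernel $e^{-2d}$ is integrable on $\mathbb H$. It descends to a symmetric kernel on $X$ whose row integrals equal a universal constant. By Schur's test, $\|u\|_p\lesssim\|N_{1/2}\|_p$.

In Fermi coordinates on the annular cover, the triangle inequality gives
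$$N_{1/2}(s,t)\le n_\alpha(s)\le N_2(s,t)\qquad(|t|\le\tfrac12).$$
This settles $p=\infty$. For finite $p$, unfolding one factor gives
$$\int_XN_r^p=\int_0^\ell\int_{-r}^rN_r(s,t)^{p-1}\cosh t\,dt\,ds .$$
Hence $\|N_{1/2}\|_p^p\le2\sinh(\tfrac12)\,M_p(\alpha)^p\le\|N_2\|_p^p$. ∎

The next lemma controls the cancellation in Gardiner's series.

**Lemma 5.** *From every $x\in X$ there is a unit-speed geodesic ray $c$ such that*
$$u(x)\le\int_0^\infty e^{-t}\,|\mu_\alpha|(c(t))\,dt .$$

*Proof.* Work in $\mathbb H$. We first find a ray that crosses no lift transversely and satisfies $(u\circ c)'(0)\ge0$. If $x$ lies on a lift, one of the two directions along that lift works.

Otherwise $x$ lies in a convex region bounded by disjoint lifts. The directions at $x$ whose rays hit a given boundary lift form an open arc of length less than $\pi$. Different boundary lifts give disjoint arcs. A closed half-circle of directions is connected, so these arcs cannot cover it. Choosing a half-circle on which $du_x\ge0$ gives the required ray.

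Along this ray, $f=u\circ c$ satisfies $f-f''=Q_{\mu_\alpha}(\dot c)$ by (8). Both $f$ and $f''$ are bounded, and hence so is $f'$. Integrating $(e^{-t}(f+f'))'=-e^{-t}Q_{\mu_\alpha}(\dot c)$ gives
$$u(x)\le f(0)+f'(0)=\int_0^\infty e^{-t}Q_{\mu_\alpha}(\dot c)\,dt .\qquad∎$$

## 4. Proof of Theorem A

The upper bound follows from (6) and Lemma 4. To see that it is optimal, let $\alpha$ be a systole, so that $M_p(\alpha)=\ell^{1/p}$. By Lemma 2, the substitution $x=\tanh t$ and Jensen's inequality,
$$I_p(W)\ge\int_{-1/2}^{1/2}(1-x^2)^p\,dx\ge(11/12)^p .$$
Lemma 3 then gives, for all $p\in[1,\infty]$,
$$\|\mu_\alpha\|_p\ge\frac{11}{6\pi}\,\ell^{1/p}>0.58\,\ell^{1/p}.\tag{9}$$

Now put
$$T=p',\qquad G=G_T(X),\qquad K=\sup_\alpha\frac{\|u_\alpha\|_p}{\|\mu_\alpha\|_p}.$$
By Lemma 4, it remains to prove that $K\asymp G$.

### 4.1. The inequality $K\lesssim G$

For $p=\infty$, Lemma 5 gives $K\le1$. For $1<p<\infty$, let $J_k=[kT,(k+1)T]$ for $k\ge0$. For $p=1$, use the single interval $J_0=[0,\infty)$. Define
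$$F_k(x)=\int_{J_k}e^{-pt}\int_{B(x,t+1)}\frac{|\mu_\alpha(y)|^p}{V(y)}\,dy\,dt .$$

Split the integral in Lemma 5 over the intervals $J_k$. If $p>1$, apply Hölder's inequality on each, which costs a factor $T^{1/T}\le2$. Then apply Lemma 1, using $B(c(t),1)\subset B(x,t+1)$. This gives
$$u_\alpha(x)\lesssim\sum_kF_k(x)^{1/p}.$$
On $J_k$ we have $(p-1)t\ge pk$. So Fubini's theorem and (2) give
$$\int_XF_k=\int_X|\mu_\alpha(y)|^p\int_{J_k}e^{-(p-1)t}a_y(t)\,dt\,dy\ \lesssim\ e^{-pk}\,G\,\|\mu_\alpha\|_p^p .$$
Minkowski's inequality and (4) now yield $K\lesssim G^{1/p}\asymp G$.

### 4.2. The inequality $K\gtrsim G$

By (6), $K\ge\frac13$. If $p\ge2$, then $G\asymp1$ and we are done. Assume $1\le p\le2$, and set
$$\mathcal E(y)=\int_Xe^{-p\,d(x,y)}\,dx .$$

**Lemma 6.** *Every harmonic Beltrami differential $\mu$ and every $y\in X$ satisfy*
$$|\mu(y)|\;\mathcal E(y)^{1/p}\le3K\,\|\mu\|_p .$$

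*Proof.* Fix $\eta>0$. By (T), choose $\mu_\pm=t_\pm\mu_{\alpha_\pm}$ with $t_\pm>0$ and $\|\mu_\pm\mp\mu\|_\infty\le\eta$. Put
$$w=t_+u_{\alpha_+}+t_-u_{\alpha_-}+2\eta>0 .$$
By (6), $w(y)\ge\frac23|\mu(y)|$. By (8), along every geodesic,
$$w-w''\ge Q_{\mu_++\mu_-}+2\eta\ge0 .$$

We claim that $w(x)\ge e^{-d(x,y)}w(y)$ for all $x$. Let $c$ be a ray from $y$, let $\delta>0$, and put
$$f(t)=w(c(t))-w(y)e^{-t}+\delta e^t .$$
Then $f''\le f$, and $f$ is positive at $0$ and for large $t$. On a component of $\{f<0\}$, the function $f$ would be concave with zero boundary values, which is impossible. So $f\ge0$, and letting $\delta\to0$ proves the claim.

Consequently,
$$\tfrac23|\mu(y)|\,\mathcal E(y)^{1/p}\le\|w\|_p\le K\big(\|\mu_+\|_p+\|\mu_-\|_p\big)+2\eta\operatorname{Area}(X)^{1/p}.$$
Let $\eta\to0$. ∎

Fix $y\in X$ and put $G(y)=\int_0^Ta_y(t)\,dt$. By (4), it suffices to show that $K^p\gtrsim G(y)$. Since $e^{-(p-1)t}\ge e^{-2}$ for $0\le t<T$,
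$$\mathcal E(y)=p\int_0^\infty e^{-pt}|B(y,t)|\,dt\ \gtrsim\ V(y)\,G(y).\tag{10}$$
We apply Lemma 6 to one of two test differentials. Let $R\ge1$ be a large universal constant, fixed in Case 1.

**Case 1: $\operatorname{inj}(y)\ge R$.** Use the disc model, with $0$ lying over $y$. As in [WW], take
$$\mu=(1-|z|^2)^2\sum_{E\in\Gamma}\overline{E'(z)}^{\,2}\;\frac{d\bar z}{dz}.$$
The term indexed by $E$ has modulus $k(z,E^{-1}0)$, where $k(z,w)=\operatorname{sech}^4(d(z,w)/2)$. This kernel is integrable in each variable, and $k(z,w)\lesssim\int_{B_{\mathbb H}(w,1)}k(z,\cdot)$.

Unfolding gives $\|\mu\|_1\lesssim1$. The unit discs about the points of $\Gamma\cdot0$ are disjoint, so $\|\mu\|_\infty\lesssim1$ as well. Hence $\|\mu\|_p\lesssim1$.

At $z=0$ the identity term equals $1$. The other terms have total modulus at most
$$C\int_{d(0,w)\ge2R-1}k(0,w)\,dw.$$
Fix $R$ so that this is at most $\frac12$. Then $|\mu(y)|\ge\frac12$ and $V(y)\asymp1$. Lemma 6 and (10) give $K^p\gtrsim G(y)$.

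**Case 2: $r=\operatorname{inj}(y)<R$.** A shortest essential loop at $y$ is simple. So it is freely homotopic to a simple closed geodesic $\beta$ of length $b\le2R$. Let $\sigma$ be the distance from a lift of $y$ to the corresponding axis. The displacement formula $\sinh r=\sinh(b/2)\cosh\sigma$ and (3) give
$$be^\sigma\lesssim V(y)\lesssim1 .\tag{11}$$

The lifts of $\beta$ are at least $2W_{2R}$ apart, so $n_\beta\lesssim1$. The upper bound of Theorem A gives $\|\mu_\beta\|_p^p\lesssim b$. By Lemma 3, there is a point $y'\in\beta$ with $|\mu_\beta(y')|\ge2/\pi$. Lemma 6 therefore gives
$$K^p\gtrsim\mathcal E(y')/b .\tag{12}$$

Suppose first that $\sigma\le T$, which always holds when $p=1$. Since $d(y,y')\le\sigma+R$, (10) and (11) give
$$\mathcal E(y')\gtrsim e^{-p\sigma}\mathcal E(y)\gtrsim b\,e^{-(p-1)\sigma}G(y)\gtrsim b\,G(y).$$

Suppose instead that $\sigma>T$. By (11), $W_b\ge T-C$. Also $W_b\ge W_{2R}\gtrsim1$, so $W_b\gtrsim T$. Integrating over the collar of $\beta$ gives
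$$\mathcal E(y')\gtrsim b\int_0^{\min\{W_b,T\}}e^{-pt}\cosh t\,dt\gtrsim bT\gtrsim b\,G(y).$$

In both situations (12) yields $K^p\gtrsim G(y)$. This proves Theorem A. ∎

## 5. Proof of Theorem B

Let $d$ now denote the distance to $\alpha$ in $X$. Put
$$\kappa=I_2(W)=\arctan(\sinh W)+\tanh W\operatorname{sech}W<\pi/2 .$$
The functions $\sinh t$ and $U_0(t)=1+\sinh t\,\arctan(\sinh t)$ solve $f''+f'\tanh t=2f$, and $U=\frac2\pi U_0-\sinh$. Define
$$\Phi=\frac{U_0}\kappa-\sinh=U+\Big(\frac1\kappa-\frac2\pi\Big)U_0 .$$
Since $U_0'(t)=I_2(t)\cosh t$, we have
$$\Phi'(0)=-1,\qquad\Phi'(W)=0,\qquad\Phi(W)=\kappa^{-1}\operatorname{sech}^2W .$$
Thus the Lipschitz function $\Psi=\Phi(\min\{d,W\})$ satisfies
$$(2-\Delta)\Psi=2\delta_\alpha+2\Phi(W)\mathbf 1_{\{d\ge W\}}.$$
By (7) and the weak maximum principle, $u\le\Psi$. As $\Phi-U$ is increasing and $U>0$, it follows that $u-U(d)\le\Phi(W)$ on all of $X$.

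Let $\rho=H-h(d)$. This is the series for $H$ with the term of one nearest lift removed. Using $h\le3U$ term by term, we get
$$|\mu_\alpha|\le h(d)+\rho,\qquad 0\le\rho\le3\big(u-U(d)\big)\le3\kappa^{-1}\operatorname{sech}^2W .\tag{13}$$
For $W\ge\frac12$ this gives $\|\rho\|_\infty\lesssim e^{-2W}$. By (6),
$$\|\rho\|_1\le2\ell-\tfrac2\pi\ell\,I_1(W)\lesssim\ell e^{-W}.$$
Hence $\|\rho\|_p\lesssim\ell^{1/p}e^{-(2-1/p)W}$. Unfolding the inequality $h(d)^p\le\sum_\gamma h(d(\cdot,\gamma))^p$ gives $\|h(d)\|_p\le c_p\ell^{1/p}$, and this is also clear for $p=\infty$. Together these prove the upper half of the asymptotic estimate.

For the lower half, Lemma 3 gives $\|\mu_\alpha\|_\infty\ge c_\infty$. For finite $p$ it gives
$$\ell^{-1/p}\|\mu_\alpha\|_p\ge\tfrac2\pi I_p(W)^{1/p}\ge c_p-\tfrac2\pi\big(I_p(\infty)-I_p(W)\big)^{1/p}\ge c_p-\tfrac8\pi e^{-(2-1/p)W}.$$

Now let $\alpha$ be a systole. Lemma 2 gives the stated error term. It also gives
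$$\operatorname{sech}^2W\le\tfrac59,\qquad\kappa\ge\arcsin\tfrac23+\tfrac{2\sqrt5}9>1.226 .\tag{14}$$
By (13),
$$\|\mu_\alpha\|_\infty\le\frac2\pi+\frac5{3\cdot1.226}<2 .$$
By (6), $\|\mu_\alpha\|_1\le2\ell$. Interpolating gives $\|\mu_\alpha\|_p\le2\ell^{1/p}$. The numerical lower bound is (9). ∎

## 6. Proof of Corollary C

**(1)** With $\langle v,\mu\rangle=\operatorname{Re}\int_Xv\bar\mu$, the two norms are
$$\|v\|_T=\sup_{\mu\ne0}\frac{\langle v,\mu\rangle}{\|\mu\|_1},\qquad\|v\|_{\rm Th}=\sup_\alpha\frac{\langle v,\mu_\alpha\rangle}{\ell_\alpha},$$
where $\mu$ ranges over harmonic Beltrami differentials. Let $S=\sup_\alpha\ell_\alpha/\|\mu_\alpha\|_1$. By (T), the first supremum may be taken over the $\mu_\alpha$. So $\|v\|_T\le S\|v\|_{\rm Th}$.

Conversely, Thurston's convex body has a supporting hyperplane at $d\log\ell_\alpha$. This gives a vector $v$ with $\|v\|_{\rm Th}=1$ and $\langle v,\mu_\alpha\rangle=\ell_\alpha$. For this vector, $\|v\|_T\ge\ell_\alpha/\|\mu_\alpha\|_1$. Hence the maximal ratio equals $S$, and $S\asymp G_\infty(X)$ by Theorem A with $p=1$.

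**(2)** If $\ell\le1$, then $n_\alpha\equiv1$, and both claims follow from Theorem A. Assume $\ell\ge1$. Either $\alpha$ has a point outside the thin collars, or it is the core of one. By (3), there is in both cases a point $x_0\in\alpha$ with $V(x_0)\gtrsim1$.

Parametrize $\alpha$ by arclength $s\in[-\ell/2,\ell/2]$, with $\alpha(0)=x_0$. Let $x=\alpha(s)$ and $D=d(x,x_0)\le|s|$. By (2), $V(x)\gtrsim e^{-D}$. A point $\alpha(s')\in B(x,2)$ has $|s'|\ge D-2$. So $\alpha\cap B(x,2)$ has length at most $\ell-2D+4$.

Each lift counted by $n_\alpha(x)$ has length at least $2$ inside $B_{\mathbb H}(\tilde x,2)$. The multiplicity bound in Lemma 1 therefore gives
$$n_\alpha(x)\lesssim(\ell-2D+4)\,e^{D}\lesssim e^{\ell/2}e^{-(\ell/2-D)/2}\le e^{\ell/2}e^{-(\ell/2-|s|)/2}.$$
This gives $M_\infty(\alpha)\lesssim e^{\ell/2}$. For finite $p$, integration gives
$$M_p(\alpha)^p\le C^pe^{(p-1)\ell/2}\min\Big\{\ell,\frac4{p-1}\Big\}.$$
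Theorem A now yields the upper bound.

For optimality, define $b$ by $\sinh(\ell/2)\sinh(b/2)=2$, so that $b\lesssim e^{-\ell/2}$. Four right-angled pentagons with adjacent sides $\ell/2$ and $b/2$ form a one-holed torus. It contains simple closed geodesics $\alpha$ and $\beta$, of lengths $\ell$ and $b$, meeting once. Complete it to a closed surface of genus $g$.

Lifts of $\alpha$ cross a lift of $\beta$ at intervals of length $b$. Hence $n_\alpha\ge1/(2b)$ on the unit subarc of $\alpha$ centred at the intersection point. So $M_p(\alpha)\gtrsim e^{\ell/(2p')}$, and Theorem A gives $\|\mu_\alpha\|_p\gtrsim e^{\ell/(2p')}/p'$.

**(3)** Testing (7) against $1$ gives $\int_Xu=\ell_\alpha$. Testing it against $u$ and using Lemma 3 gives
$$\|\mu_\alpha\|_2^2=\int_\alpha u=\int_X\Big(u^2+\tfrac12|\nabla u|^2\Big)\ge\frac{\ell_\alpha^2}{4\pi(g-1)}.$$
The inequality extends to measured laminations by homogeneity and continuity.

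For optimality, take the full preimage of a fixed simple closed geodesic in a degree $g-1$ cover of a fixed genus-two surface. By Gardiner's formula, the gradient is the lift of the original gradient. So both $\ell_\lambda$ and $\|\nabla\ell_\lambda\|_2^2$ are proportional to $g-1$.

**(4)** For a systole, Lemma 3 with $p=2$ gives $m\ell\ge m^2\ell\kappa$, so $m\le1/\kappa$. By (14),
$$\big\|\nabla\sqrt{\ell_\alpha}\big\|_2=\frac{\sqrt m}2\le\frac1{2\sqrt{1.226}}<0.452 .$$
Locally, $\sqrt{\ell_{\rm sys}}$ is the minimum of finitely many smooth functions $\sqrt{\ell_\alpha}$. Along a smooth path, its derivative agrees almost everywhere with that of a function attaining the minimum. Integrating proves the claim. ∎
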